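\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}

\title[Traces and Nevanlinna quotient algebras]{Traces on arbitrary zero sets and Nevanlinna quotient algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\N$ be the Nevanlinna class of the unit ball of $\C^n$, $n\ge1$, and let $X$ be the zero divisor of a function $h\in\N$. We prove that a holomorphic function on $X$ extends to a function of $\N$ if and only if the logarithm of its local divided differences along complex lines has a plurisubharmonic majorant with bounded means. Nothing is assumed about the singularities, multiplicities or boundary behaviour of $X$. This describes every quotient algebra $\N/h\N$, and its invertible elements, in terms of values on $X$. In the disc it solves the interpolation problem on an arbitrary Blaschke sequence, with one explicit condition for each point. The corresponding results hold in the Smirnov class.
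\end{abstract}

\maketitle

\section{Introduction}

The Nevanlinna class $\N$ of the unit disc $\D$ consists of the analytic functions $f$ for which $\log^+|f|$ has a harmonic majorant. Let $B$ be a Blaschke product with zeros $\Lambda=\{\lambda_k\}$. Two functions of $\N$ are congruent modulo $B$ exactly when they agree on $\Lambda$, multiplicities included, so the quotient algebra $\N/B\N$ is the trace of $\N$ on $\Lambda$. Nicolau and Thomas \cite{NT} studied the lower bounds on $|f(\lambda_k)|$ which force the class of $f$ to be invertible in this algebra. Behind their problem lies a more basic one: which functions on $\Lambda$ belong to the algebra? We answer this question for every Blaschke product and, more generally, for every zero set of the Nevanlinna class of the unit ball of $\C^n$.

Let us first recall what happens for the algebra $H^\infty$ of bounded analytic functions. Carleson \cite{Ca} proved that its trace on $\Lambda$ is $\ell^\infty$ if and only if $\inf_k(1-|\lambda_k|^2)|B'(\lambda_k)|>0$. Vasyunin \cite{Va} showed that on a union of $m$ such sequences the trace is described by divided differences of order less than $m$. For general $\Lambda$, the moduli $|f(\lambda_k)|$ do not decide whether $f$ is invertible in $H^\infty/BH^\infty$. This phenomenon was analysed by Gorkin, Mortini and Nikolski \cite{GMN} and by Nikolski and Vasyunin \cite{NV}.

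In the Nevanlinna class, uniform bounds give way to harmonic majorants; see the survey \cite{MT}. Let $\ell_\N(\Lambda)$ be the space of sequences $\{c_k\}$ such that $\log^+|c_k|\le H(\lambda_k)$ for some positive harmonic function $H$. Hartmann, Massaneda, Nicolau and Thomas \cite{HMNT} proved that the trace of $\N$ on $\Lambda$ is $\ell_\N(\Lambda)$ if and only if
\begin{equation}\label{nis}
(1-|\lambda_k|^2)|B'(\lambda_k)|\ge e^{-H(\lambda_k)},\qquad k=1,2,\dots,
\end{equation}
for some positive harmonic $H$. The trace on a finite union of such sequences was found in \cite{HMN}. These finite unions are also the only sequences for which every bound $|f(\lambda_k)|\ge e^{-H(\lambda_k)}$ implies invertibility \cite{MNT}. The problem of \cite{NT} thus arises precisely for the sequences that \cite{HMN} does not cover.

We pass to the unit ball $\B$ of $\C^n$, with normalized surface measure $\sigma$ on its boundary. Here harmonic majorants are replaced by the following class.

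\begin{definition}
A function $F\ge0$ on $\B$ has \emph{bounded means} if $\limsup_{r\to1}\int F(r\zeta)\,d\sigma(\zeta)<\infty$. We denote by $\PP$ the cone of nonnegative plurisubharmonic functions with bounded means.
\end{definition}

The Nevanlinna class $\N$ of the ball consists of the holomorphic $f$ with $\log^+|f|\in\PP$. When $n=1$, a nonnegative function has a majorant in $\PP$ if and only if it has a harmonic majorant.

Fix $h\in\N$, $h\not\equiv0$, and let $X$ be its zero divisor. By the theorem of Henkin and Skoda \cite{He2,Sk}, $X$ can be any divisor satisfying the Blaschke condition. We say that two holomorphic functions \emph{agree on $X$} if their difference is divisible by $h$. By Cartan's Theorem B, the algebra $\OO(X)$ of holomorphic functions on $X$ is $\OO(\B)/h\OO(\B)$, and we represent its elements by functions in $\OO(\B)$. The means of $\log|h|$ increase with the radius, so $\log^-|h|$ has bounded means and $\N\cap h\OO(\B)=h\N$. Hence $\N/h\N$ is the subalgebra of $\OO(X)$ formed by the functions which extend to $\N$.

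Extension to $H^\infty$ and $H^p$ from submanifolds transversal to the boundary was treated by Henkin \cite{He1} and Cumenge \cite{Cu}. For singular hypersurfaces meeting the boundary transversally, Alexandre and Mazzilli \cite{AM} gave necessary conditions and sufficient conditions for extension to $L^q$ or $BMO$, in terms of divided differences along complex lines. We use a quantity of the same kind.

Let $\varphi_a$ be the involutive automorphism of $\B$ which exchanges $0$ and $a$. Put $\rho(a,z)=|\varphi_a(z)|$ and $K(a,r)=\{z:\rho(a,z)<r\}$. For a unit vector $\xi$, the function $w_{a,\xi}(t)=w(\varphi_a(t\xi))$, $t\in\D$, is the restriction of $w$ to a complex line through $a$. Ordinary divided differences are denoted by $g[t_0,\dots,t_k]$.

\begin{definition}
For $w\in\OO(X)$ and $a\in\B$ let
\[
Dw(a)=\sup\,4^{-k}\,\big|w_{a,\xi}[t_0,\dots,t_k]\big|.
\]
The supremum is taken over all unit vectors $\xi$ with $h_{a,\xi}\not\equiv0$, all $k\ge0$, and all zeros $t_0,\dots,t_k$ of $h_{a,\xi}$ in $\{|t|\le1/2\}$, each repeated at most as often as its multiplicity. If there are no such zeros, $Dw(a)=0$.
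\end{definition}

The number $Dw(a)$ depends only on the values of $w$ on the part of $X$ within distance $1/2$ of $a$. Our main result says that these local quantities decide the global problem.

\begin{theorem}\label{main}
Let $h\in\N$, $h\not\equiv0$, let $X$ be its zero divisor and let $w\in\OO(X)$. The following are equivalent.
\begin{enumerate}[(a)]
\item There is $f\in\N$ which agrees with $w$ on $X$.
\item The function $\log^+Dw$ has a majorant in $\PP$.
\item There are $0<r<1$ and $u\in\PP$ such that, for every $a\in\B$, some holomorphic function $g$ on $K(a,r)$ agrees with $w$ on $X$ and satisfies $|g|\le e^{u(a)}$.
\end{enumerate}
\end{theorem}

The divisor may be singular, non-reduced or tangent to the boundary, and the number of its sheets in $K(a,r)$ may be unbounded. To our knowledge the result is new already for $n=1$. The corresponding statement for $H^\infty$, with constants in place of majorants, is false: on a separated Blaschke sequence which is not interpolating, all bounded data have uniformly bounded local extensions.

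Two consequences follow. The first is an exact criterion for the invertibility of a given class, in terms of its values on $X$. The second extends the sufficiency of \eqref{nis} to hypersurfaces.

\begin{corollary}\label{inv}
Let $f\in\N$. The class of $f$ is invertible in $\N/h\N$ if and only if $f$ has no zeros on $X$ and $\log^+D(1/f)$ has a majorant in $\PP$.
\end{corollary}

\begin{corollary}\label{smooth}
Assume that there is $u\in\PP$ such that $|\nabla(h\circ\varphi_a)(0)|\ge e^{-u(a)}$ for all $a\in X$. Then $w\in\OO(X)$ extends to a function of $\N$ if and only if $\log^+|w|$ is bounded on $X$ by a function of $\PP$.
\end{corollary}

In the disc one divided difference for each zero is enough, and these numbers can be prescribed freely. To define them, partition $\D$ into the Whitney squares
\[
Q=\{re^{i\theta}:2^{-m-1}<1-r\le2^{-m},\ 2\pi j2^{-m}\le\theta<2\pi(j+1)2^{-m}\},
\]
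where $m\ge0$ and $0\le j<2^m$. Put $l(Q)=2^{-m}$ and $Q^*=\{z:\rho(z,Q)\le1/2\}$. Each $Q^*$ meets a bounded number of the others. We can therefore fix a colouring of the squares, with finitely many colours $1,2,\dots$, such that $Q^*\cap R^*=\emptyset$ whenever $Q\ne R$ have the same colour. A point of $\D$ receives the colour of its square.

\begin{definition}
Let $\Lambda=\{\lambda_k\}$ be a Blaschke sequence, listed with multiplicities, and let $Q$ be the square containing $\lambda_k$. Let $L_k$ be the list made of the terms of $\Lambda$ in $Q^*$ whose colour is smaller than that of $Q$, and of the terms $\lambda_j\in Q$ with $j\le k$. We set
\[
c_k(w)=l(Q)^{\#L_k-1}\,w[L_k].
\]
\end{definition}

For instance, $c_k(w)=w(\lambda_k)$ if $\lambda_k$ is the only term of $\Lambda$ in $Q^*$.

\begin{theorem}\label{disc}
Let $B$ be a Blaschke product with zeros $\Lambda=\{\lambda_k\}$.
\begin{enumerate}[(a)]
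\item A function $w\in\OO(\D)$ agrees on $\Lambda$ with a function of $\N$ if and only if $\{c_k(w)\}\in\ell_\N(\Lambda)$.
\item The map $f\mapsto\{c_k(f)\}$ induces a linear isomorphism of $\N/B\N$ onto $\ell_\N(\Lambda)$.
\item The class of $f\in\N$ is invertible in $\N/B\N$ if and only if $f$ has no zeros on $\Lambda$ and $\{c_k(1/f)\}\in\ell_\N(\Lambda)$.
\end{enumerate}
\end{theorem}

Thus every Blaschke sequence becomes a free interpolating sequence for $\N$ after an explicit triangular change of coordinates.

The passage from local to global extensions follows the scheme introduced by Berenstein and Taylor \cite{BT1,BT2} for algebras of entire functions. Invariant averages of $\log|h|$ appear in the work of Berndtsson and Ortega-Cerd\`a \cite{BO}, and our $\dbar$ estimate uses a device of Berndtsson and Charpentier \cite{BC} in the form given to it by B{\l}ocki \cite{Bl}. Two further points are needed. One is a substitute for Harnack's inequality in the cone $\PP$ (Lemma \ref{harnack}). The other is a local extension theorem whose cost is only exponential in the local degree of $X$ (Lemma \ref{local}).

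Section 2 contains the proof of Theorem \ref{main}, and Section 3 the proofs of Theorem \ref{disc} and of the corollaries. Section 4 treats the Smirnov class. The letters $c,C,C_1,\dots$ stand for positive constants which, unless otherwise stated, depend only on $n$ and on the radii that have been fixed.

\section{Theorem 1}

We use the standard geometry of the ball; see \cite{Ru}. The function $\rho$ is a distance. It is invariant under automorphisms, and so are the measure and the form
\[
d\tau=(1-|z|^2)^{-n-1}dV,\qquad \omega=\ddb\ell,\quad\text{where }\ell=-\log(1-|z|^2).
\]
On $K(a,r)$ the quantity $1-|z|^2$ is comparable to $1-|a|^2$. Plurisubharmonic functions are assumed not to be identically $-\infty$. For such a function $U$, let $\mu_U=\ddb U\wedge\omega^{n-1}$. This is a positive measure with $\mu_U\ge c\,\Delta U$, and $\mu_{U\circ\varphi_a}(s\B)=\mu_U(K(a,s))$.

Five lemmas prepare the proof. The first one says that $U$ is locally pluriharmonic, up to an error controlled by its Riesz mass.

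\begin{lemma}\label{approx}
Let $0<r<s<1$, let $U$ be plurisubharmonic in $\B$ and let $m=\int_{s\B}\Delta U$. There is a pluriharmonic function $p$ in $r\B$ such that
\[
U\le p+Cm\quad\text{in }r\B,\qquad \int_{r\B}|U-p|\,dV\le Cm.
\]
\end{lemma}

\begin{proof}
We may assume $m>0$. By the Riesz decomposition, $U=G+v$ in $s\B$, where $v$ is harmonic, $G\le0$ and $\int_{s\B}|G|\,dV\le Cm$. Since $U$ is plurisubharmonic, each $\partial_j\dbar_kU$ is a measure of total variation at most $m$ on $s\B$. Given a compact set $L\subset s\B$, take a radial mollifier $\chi$ with small support. Then $v=v*\chi$ near $L$, so
\[
\partial_j\dbar_kv=(\partial_j\dbar_kU)*\chi-G*\partial_j\dbar_k\chi
\]
there. Hence $\|\ddb v\|_{C^\nu(L)}\le C(L,\nu)m$ for every $\nu$.

The operator $\ddb$ maps the Fr\'echet space of smooth real functions on $s\B$ onto that of smooth closed real $(1,1)$-forms. By the open mapping theorem there is a smooth real $v'$ with $\ddb v'=\ddb v$ and $|v'|\le Cm$ on $r\B$. Take $p=v-v'$, so that $U-p=G+v'$.
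\end{proof}

For $b,z\in\B$ put
\[
\phi_b(z)=\frac{(1-|b|^2)^{2n}}{|1-\langle z,b\rangle|^{2n}}\,\big(1+|\varphi_b(z)|^2\big).
\]
The first assertion of the next lemma is the classical Malliavin condition.

\begin{lemma}\label{sigma}
Let $U$ be plurisubharmonic with $U^+\in\PP$. Then
\begin{equation}\label{malliavin}
\int_\B(1-|b|^2)^n\,d\mu_U(b)<\infty.
\end{equation}
The function $\Sigma_U=\int\phi_b\,d\mu_U(b)$ is smooth and belongs to $\PP$. For every $s<1$ and $z\in\B$,
\begin{equation}\label{lower}
\mu_U(K(z,s))\le C\,\Sigma_U(z),\qquad \mu_U(K(z,s))\,\omega(z)\le C\,\ddb\Sigma_U(z).
\end{equation}
\end{lemma}

\begin{proof}
The restriction of $\omega$ to the sphere $|z|=r$ equals that of $(1-r^2)^{-1}\ddb|z|^2$. By Stokes' theorem and regularization,
\[
\mu_U(r\B)=c\,(1-r^2)^{1-n}\int_{r\B}\Delta U
\]
for almost every $r$. Jensen's formula shows that $\int_{r\B}\Delta U$ is an integrable function of $r\in(1/2,1)$. So $\int_{1/2}^1(1-r^2)^{n-1}\mu_U(r\B)\,dr<\infty$, and Fubini's theorem gives \eqref{malliavin}.

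The function $\phi_b$ is the squared norm of a holomorphic map which is $O((1-|b|)^n)$ on each compact subset of $\B$. Hence $\Sigma_U$ is smooth and plurisubharmonic. Since the invariant Poisson kernel has integral $1$,
\begin{equation}\label{means}
\int\phi_b(r\zeta)\,d\sigma(\zeta)\le\int\phi_b(\zeta)\,d\sigma(\zeta)=2(1-|b|^2)^n,
\end{equation}
so $\Sigma_U\in\PP$. Finally,
\[
\phi_b(\varphi_b(z))=|1-\langle z,b\rangle|^{2n}(1+|z|^2)
\]
is the exponential of the sum of $\log(1+|z|^2)$ and a pluriharmonic function, and it is at least $(1-s)^{2n}$ on $s\B$. Therefore $\phi_b\ge c$ and $\ddb\phi_b\ge c\,\omega$ on $K(b,s)$. Integrating in $b$ gives \eqref{lower}.
\end{proof}

Given $0<\delta<1$, choose a smooth radial function $\kappa\ge0$ with compact support in $\delta\B$ and $\int\kappa\,d\tau=1$. Define
\[
MU(z)=\int U(\varphi_z(b))\,\kappa(b)\,d\tau(b)=\int U(b)\,\kappa(\varphi_z(b))\,d\tau(b).
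\]
This is a smooth average of $U$ over $K(z,\delta)$. The operator $M$ commutes with automorphisms and fixes pluriharmonic functions, and $U\le MU$ if $U$ is plurisubharmonic. As it commutes with averaging over the unitary group, every locally integrable $F\ge0$ satisfies
\begin{equation}\label{Mmeans}
\limsup_{r\to1}\int MF(r\zeta)\,d\sigma(\zeta)\le\limsup_{r\to1}\int F(r\zeta)\,d\sigma(\zeta).
\end{equation}

\begin{lemma}\label{harnack}
Fix $r,\delta\in(0,1)$.
\begin{enumerate}[(a)]
\item For every $u\in\PP$ there is a smooth $u_1\in\PP$ such that $\sup_{K(z,r)}u\le u_1(z)$ for all $z\in\B$.
\item For every $h\in\N$, $h\not\equiv0$, the function $-M\log|h|$ has a majorant in $\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\max(r,\delta)<r'<s<1$. Let $U$ be plurisubharmonic with $U^+\in\PP$, fix $z\in\B$, and put $m=\mu_U(K(z,s))$ and $U_z=U\circ\varphi_z$. Lemma \ref{approx} gives a pluriharmonic function $p$ in $r'\B$ such that $U_z\le p+C_1m$ and $\int_{r'\B}|U_z-p|\,dV\le C_1m$.

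Near the origin we have $MU_z-p=M(U_z-p)$. This function and its derivatives of order at most two are therefore bounded at $0$ by $Cm$. By invariance,
\[
|MU(z)-p(0)|\le Cm,\qquad -Cm\,\omega(z)\le\ddb MU(z)\le Cm\,\omega(z).
\]
It follows from \eqref{lower} that, if $C_2$ is large enough, both $MU+C_2\Sigma_U$ and $-MU+C_2\Sigma_U$ are plurisubharmonic in $\B$.

To prove (a), take $U=u$. Then $p+C_1m$ is a nonnegative harmonic function in $r'\B$, and Harnack's inequality gives
\[
\sup_{K(z,r)}u\le C\big(p(0)+C_1m\big)\le C_3\big(Mu(z)+C_2\Sigma_u(z)\big).
\]
The right-hand side is smooth and plurisubharmonic, and it has bounded means by \eqref{Mmeans}.

To prove (b), take $U=\log|h|$. The plurisubharmonic function $(-MU+C_2\Sigma_U)^+$ majorizes $-MU$. It is at most $M\log^-|h|+C_2\Sigma_U$, which has bounded means by \eqref{Mmeans}.
\end{proof}

We now solve the local problem. Lines parallel to a fixed direction may be almost contained in $X$. We use instead the lines through a point where $h$ is not small, since all of them obey the same estimates.

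\begin{lemma}\label{local}
Let $h,w\in\OO(\B)$ and $A\ge1$. Assume that $|h|\le e^A$ on $\frac34\B$, $|h(0)|\ge e^{-A}$ and $Dw(0)\le e^A$. Then there is a holomorphic function $g$ on $\frac18\B$ such that $(w-g)/h$ is holomorphic and $|g|\le e^{CA}$.
\end{lemma}

\begin{proof}
For a unit vector $\xi$ write $h_\xi(t)=h(t\xi)$ and $w_\xi(t)=w(t\xi)$. By Jensen's formula, $h_\xi$ has at most $CA$ zeros $t_j$ in the disc $|t|<5/8$. Divide $h_\xi$ by the Blaschke product of that disc with these zeros. The quotient $F$ has no zeros there, $|F|\le e^A$ and $|F(0)|\ge e^{-A}$. Harnack's inequality for $A-\log|F|$ yields
\[
\log|h_\xi(t)|\ge-CA+\sum_j\log\big||t|-|t_j|\big|,\qquad|t|\le1/2.
\]
The right-hand side is a function of $|t|$ whose mean over $[1/4,1/2]$ is at least $-CA$. Hence for every $\xi$ there is $r\in[1/4,1/2]$ such that
\begin{equation}\label{circle}
|h_\xi|\ge e^{-C_1A}\quad\text{on }|t|=r.
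\end{equation}

For $r\in[1/4,1/2]$, let $\Omega_r$ be the open set of points $z=t\xi$ with $0<|z|<1/5$ and $|h_\xi|>\frac12e^{-C_1A}$ on the circle of radius $r$. On $\Omega_r$ define
\[
q_r(z)=\frac1{2\pi i}\int_{|x|=r}\frac{w_\xi(x)}{h_\xi(x)}\,\frac{dx}{x-t}
=\frac1{2\pi i}\int_{|\lambda|=r/|z|}\frac{w(\lambda z)}{h(\lambda z)}\,\frac{d\lambda}{\lambda-1}.
\]
By Cauchy's theorem, the last contour may be kept fixed while $z$ varies slightly. So $q_r$ is holomorphic in $\Omega_r$.

Let $P_\xi$ be the polynomial which interpolates $w_\xi$ at the zeros of $h_\xi$ in $|t|\le1/2$. There are at most $CA$ of them, so Newton's formula and the bound on $Dw(0)$ give $|P_\xi|\le e^{CA}$ for $|t|\le1/2$. Since $(w_\xi-P_\xi)/h_\xi$ is holomorphic on this closed disc,
\[
q_r(t\xi)=\frac{w_\xi-P_\xi}{h_\xi}(t)+\frac1{2\pi i}\int_{|x|=r}\frac{P_\xi(x)}{h_\xi(x)}\,\frac{dx}{x-t}.
\]
The first term does not depend on $r$, and the second is bounded by $e^{CA}$. Therefore
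\begin{equation}\label{pieces}
|w-hq_r|\le e^{CA}\ \text{ on }\Omega_r,\qquad|q_r-q_{r'}|\le e^{CA}\ \text{ on }\Omega_r\cap\Omega_{r'}.
\end{equation}

We have $|\nabla h|\le Ce^A$ for $|z|\le1/2$. Hence $|h|\ge e^{-A}/2$ on $\Omega_0=2\eta\B$, where $\eta=e^{-C_2A}$ and $C_2$ is large. Put $q_0=w/h$ on $\Omega_0$. As $q_0-q_r=(w-hq_r)/h$, the estimates \eqref{pieces} remain true when one of the indices is $0$.

Let $\eta'=e^{-C_3A}$, with $C_3$ much larger than $C_1+C_2$. We claim that every ball of radius $\eta'$ with centre $z_0\in\frac16\B$ lies in one of the sets $\Omega_r$. If $|z_0|\le\eta$, it lies in $\Omega_0$. Otherwise, choose $r$ satisfying \eqref{circle} for $\xi=z_0/|z_0|$. For $z$ in the ball, $z/|z|$ is within $2\eta'/\eta$ of $\xi$, and the gradient bound shows that $z\in\Omega_r$.

Cover $\frac16\B$ by such balls, and take a subordinate partition of unity $\{\chi_\nu\}$ with $\sum|d\chi_\nu|\le C/\eta'$. Let the support of $\chi_\nu$ lie in $\Omega_{r(\nu)}$, and put $q=\sum\chi_\nu q_{r(\nu)}$. On the support of $\chi_\mu$ we have
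\[
\dbar q=\sum_\nu\big(q_{r(\nu)}-q_{r(\mu)}\big)\,\dbar\chi_\nu.
\]
So \eqref{pieces} gives $|w-hq|\le e^{CA}$ and $|\dbar q|\le e^{CA}$ on $\frac16\B$. By H\"ormander's theorem \cite{Ho}, there is $v$ with $\dbar v=\dbar q$ and $\|v\|_{L^2(\frac16\B)}\le e^{CA}$. Then $q-v$ is holomorphic, and $g=w-h(q-v)$ has norm at most $e^{CA}$ in $L^2(\frac16\B)$. The mean value inequality bounds $g$ on $\frac18\B$.
\end{proof}

The last lemma replaces an estimate on the boundary. We write $|\alpha|_\theta$ for the length of a $(0,1)$-form $\alpha$ with respect to a positive $(1,1)$-form $\theta$, and use H\"ormander's theorem in the following form; see \cite{Ho,BC}. If $\phi$ is smooth and strictly plurisubharmonic near the closure of a ball, and $v$ is orthogonal to the holomorphic functions in $L^2(e^{-\phi}dV)$ of that ball, then
\begin{equation}\label{hormander}
\int|v|^2e^{-\phi}\,dV\le\int|\dbar v|^2_{\ddb\phi}\,e^{-\phi}\,dV.
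\end{equation}

\begin{lemma}\label{dbar}
Let $\alpha$ be a smooth $\dbar$-closed $(0,1)$-form in $\B$. Let $\Phi$ be a smooth plurisubharmonic function in $\B$ with $\ddb\Phi\ge\omega$ on the support of $\alpha$. For any $\eps,R\in(0,1)$ there is a solution of $\dbar v=\alpha$ in $R\B$ such that
\[
\eps\int_{R\B}|v|^2e^{-\Phi}(1-|z|^2)^{2\eps-1}\,dV\le\int_\B|\alpha|_\omega^2\,e^{-\Phi}\,\frac{dV}{1-|z|^2}.
\]
\end{lemma}

\begin{proof}
Let $v$ be the solution of least norm in $L^2(R\B,e^{-\Phi-\eps\ell}dV)$, and let $s=1-\eps$. Then $ve^{s\ell}$ is orthogonal to the holomorphic functions for the weight $e^{-\Phi-\ell}$. With $\theta=\ddb\Phi+\omega$ and $W=e^{-\Phi}(1-|z|^2)^{2\eps-1}$, inequality \eqref{hormander} reads
\[
\int_{R\B}|v|^2\,W\,dV\le\int_{R\B}|\alpha+sv\,\dbar\ell|_\theta^2\,W\,dV.
\]
We have $|\dbar\ell|_\omega\le1$, because $-e^{-\ell}=|z|^2-1$ is plurisubharmonic. Moreover $\theta\ge\omega$ everywhere, and $\theta\ge2\omega$ on the support of $\alpha$. Hence
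\[
|\alpha+sv\,\dbar\ell|^2_\theta\le|\alpha|_\omega^2+s^2|v|^2
\]
at every point. All the integrals are finite and $1-s^2\ge\eps$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). We have $Dw=Df$. Cauchy's formula on the circle $|t|=3/4$ gives
\[
\big|f_{a,\xi}[t_0,\dots,t_k]\big|\le3\cdot4^k\sup_{K(a,3/4)}|f|.
\]
It remains to apply Lemma \ref{harnack}(a) to $\log^+|f|$.

\smallskip
(b)$\Rightarrow$(c). Let $M$ be the average corresponding to $\delta=1/16$. By Lemma \ref{harnack}(b), some $u\in\PP$ with $u\ge1$ majorizes the three functions $\log^+Dw$, $\log^+|h|$ and $-M\log|h|$. By Lemma \ref{harnack}(a), there is $u_1\in\PP$ with $u\le u_1(a)$ on $K(a,7/8)$ for all $a$.

Fix $a\in\B$. There is $b\in K(a,1/16)$ such that $\log|h(b)|\ge M\log|h|(a)\ge-u_1(a)$. Since $K(b,3/4)\subset K(a,7/8)$, Lemma \ref{local} applies to $h\circ\varphi_b$ and $w\circ\varphi_b$ with $A=u_1(a)$. It provides a local extension of $w$ which is bounded by $e^{Cu_1(a)}$ on $K(b,1/8)$. This set contains $K(a,1/16)$, so (c) holds.

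\smallskip
(c)$\Rightarrow$(a). We may assume $r\le1/4$. Let $\delta=r/4$ and let $M$ be the corresponding average. Take a maximal $\delta$-separated sequence $\{a_j\}$ in $\B$, and a smooth partition of unity $\{\chi_j\}$ such that $\chi_j$ has compact support in $K(a_j,2\delta)$ and $\sum|\dbar\chi_j|_\omega\le C$. Let $g_j$ be the extension given by (c) on $K(a_j,4\delta)$. If this set does not meet $X$, we take $g_j=0$. In both cases $g_j=w-hq_j$ with $q_j$ holomorphic in $K(a_j,4\delta)$. Put
\[
q=\sum\chi_jq_j,\qquad G=w-hq=\sum\chi_jg_j,\qquad\alpha=\dbar q.
\]

Let $z\in K(a_j,2\delta)\cap K(a_k,2\delta)$. Both $q_j$ and $q_k$ are holomorphic near the closure of $K(z,\delta)$, and the sub-mean value property gives
\begin{align*}
\log|q_j-q_k|(z)&\le M\log|g_j-g_k|(z)-M\log|h|(z)\\
&\le\log2+\sup_{K(z,2\delta)}u-M\log|h|(z).
\end{align*}
Since $\alpha=\sum_j(q_j-q_k)\dbar\chi_j$ on $K(a_k,2\delta)$, Lemma \ref{harnack} provides a smooth $u_2\in\PP$ such that
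\begin{equation}\label{bounds}
|h|\le e^{u_2},\qquad|G|\le e^{u_2},\qquad|\alpha|_\omega\le e^{u_2}\qquad\text{in }\B.
\end{equation}

Near any point with $\rho(z,X)\ge6\delta$ we have $q=w/h$. Hence $\alpha$ is supported in $E=\{z:\rho(z,X)<3/8\}$. Write $\mu$ and $\Sigma$ for the objects of Lemma \ref{sigma} attached to $\log|h|$. If $x\in X$, Lelong's lower bound for the volume of a hypersurface, applied to $h\circ\varphi_x$, gives $\mu(K(x,1/8))\ge c$. So $\mu(K(z,1/2))\ge c$ for $z\in E$. By Fubini's theorem and \eqref{malliavin},
\begin{align*}
\int_E\frac{dV}{1-|z|^2}&\le C\int_\B\mu(K(z,1/2))\,(1-|z|^2)^n\,d\tau(z)\\
&\le C\int_\B(1-|b|^2)^n\,d\mu(b)<\infty.
\end{align*}
Also, by \eqref{lower}, the function $\Phi=2u_2+C\Sigma\in\PP$ satisfies $\ddb\Phi\ge\omega$ on $E$ if $C$ is large. Thus Lemma \ref{dbar} applies, and its right-hand side is finite by \eqref{bounds}.

From now on, constants may depend on $h$ and $w$ but not on $\eps$. For small $\eps>0$ define $R=R(\eps)$ by $(1-R^2)^{2\eps}=1/4$, so that $R\to1$ as $\eps\to0$. Let $\nu_\eps$ be the measure $\eps(1-|z|^2)^{2\eps-1}dV$ on $R\B$. Integration in polar coordinates shows that there are $C_4,c_1>0$, depending only on $n$, such that
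\begin{equation}\label{nu}
\nu_\eps(R\B)\le C_4,\qquad\liminf_{\eps\to0}\nu_\eps(\{s<|z|<R\})>c_1\quad\text{for all }s\in[1/2,1).
\end{equation}
Lemma \ref{dbar} gives $v_\eps$ with $\dbar v_\eps=\alpha$ in $R\B$ and $\int|v_\eps|^2e^{-\Phi}\,d\nu_\eps\le C$. The function
\[
f_\eps=w-h(q-v_\eps)=G+hv_\eps
\]
is holomorphic in $R\B$ and agrees with $w$ on $X$. Put $u_3=u_2+\Phi/2\in\PP$. By \eqref{bounds},
\begin{equation}\label{key}
\log^+|f_\eps|\le u_2+\log(1+|v_\eps|)\le u_3+|v_\eps|e^{-\Phi/2}.
\end{equation}
Since $\nu_\eps$ is radial and has bounded mass, we deduce that $\int\log^+|f_\eps|\,d\nu_\eps\le C$. The means of $\log^+|f_\eps|$ increase with the radius. Hence \eqref{nu} gives, for each $s\in[1/2,1)$ and all small enough $\eps$,
\[
\int\log^+|f_\eps(s\zeta)|\,d\sigma(\zeta)\le C/c_1.
\]
In particular the functions $f_\eps$ are locally uniformly bounded as $\eps\to0$. Along some sequence they converge locally uniformly to a function $f$, which satisfies the same inequality for every $s$. So $f\in\N$. Divisibility by $h$ is preserved under locally uniform limits, and therefore $f$ agrees with $w$ on $X$.
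\end{proof}

The functions $\phi_b$ also give a simple way to verify (b). Suppose that the sets $K(a_j,1/2)$ cover $\B$, and let $d_j$ be the supremum of $\log^+Dw$ on $K(a_j,1/2)$. If $\sum d_j(1-|a_j|)^n<\infty$, then by \eqref{means} a multiple of $\sum d_j\phi_{a_j}$ is a majorant in $\PP$.

\section{Corollaries 1 and 2 and Theorem 2}

\begin{proof}[Proof of Corollary \ref{inv}]
The function $f$ is invertible in $\OO(X)$ if and only if it has no zeros on $X$. In that case it is invertible in the subalgebra $\N/h\N$ exactly when $1/f\in\OO(X)$ extends to a function of $\N$. Theorem \ref{main} finishes the proof.
\end{proof}

For Corollary \ref{smooth} we use the Ohsawa--Takegoshi theorem in the following form; see \cite{De}. Let $F$ be holomorphic in $\frac12\B$, with $|F|\le1$ and $\nabla F\ne0$ on $Y=F^{-1}(0)$. Then every holomorphic function $w$ on $Y$ for which the right-hand side below is finite has a holomorphic extension $g$ with
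\[
\int_{\frac12\B}|g|^2\,dV\le C\int_Y|w|^2\,|\nabla F|^{-2}\,dV_Y.
\]

\begin{proof}[Proof of Corollary \ref{smooth}]
Necessity is clear. Conversely, fix $a\in\B$ and let $Y=\varphi_a(X)\cap\frac12\B$. For $y\in Y$ and $x=\varphi_a(y)$, the automorphisms $\varphi_a\circ\varphi_y$ and $\varphi_x$ differ by a unitary map. Hence $|\nabla(h\circ\varphi_a)(y)|$ is comparable to $|\nabla(h\circ\varphi_x)(0)|$. The volume of $Y$ is at most $C\mu_{\log|h|}(K(a,1/2))$.

By Lemmas \ref{sigma} and \ref{harnack}(a), there is therefore $u_1\in\PP$, independent of $a$, such that $e^{u_1(a)}$ bounds the volume of $Y$, the function $|h\circ\varphi_a|$ on $\frac12\B$, and the functions $|w\circ\varphi_a|$ and $|\nabla(h\circ\varphi_a)|^{-1}$ on $Y$. Apply the Ohsawa--Takegoshi theorem with $F=e^{-u_1(a)}h\circ\varphi_a$. The mean value inequality then gives condition (c) of Theorem \ref{main} with $r=1/4$.
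\end{proof}

We turn to the disc. The positive harmonic function
\[
H_0(z)=1+\sum_k(1-|\lambda_k|^2)\operatorname{Re}\frac{1+\bar\lambda_kz}{1-\bar\lambda_kz}
\]
majorizes $\sum_k(1-\rho(z,\lambda_k)^2)$. Consequently, counting multiplicities,
\begin{equation}\label{count}
\#(\Lambda\cap Q^*)\le CH_0(z)\quad(z\in Q^*),\qquad
\sum_{\rho(z,\lambda_k)\ge1/4}\log\frac1{\rho(z,\lambda_k)}\le CH_0(z).
\end{equation}
The second estimate is Proposition 4.1 of \cite{HMNT}.

We also need Cauchy's estimate in the following form. Let $Y$ be one of the sets $Q$ or $Q^*$, and let $g$ be holomorphic with $|g|\le T$ on $\{z:\rho(z,Y)<1/4\}$. Then, for any $x_0,\dots,x_k\in Y$,
\begin{equation}\label{cauchy}
l(Q)^k\,\big|g[x_0,\dots,x_k]\big|\le C^{k+1}T.
\end{equation}
Indeed, one integrates over a cycle of length at most $C\,l(Q)$ which surrounds $Y$ at a distance comparable to $l(Q)$. If $a\in Q^*$, the same argument bounds the divided differences of order $k$ of $g\circ\varphi_a$ at points of $\varphi_a(Y)$ by $C^{k+1}T$.

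\begin{proof}[Proof of Theorem \ref{disc}]
(a) If $f\in\N$, then \eqref{count}, \eqref{cauchy} and Harnack's inequality show that $\{c_k(f)\}\in\ell_\N(\Lambda)$. This proves necessity.

Conversely, let $B_s$ be the Blaschke product formed with the zeros of colour $s$, and let $B_{<s}=B_1\cdots B_{s-1}$. We claim that if $w$ is divisible by $B_{<s}$ and $\{c_k(w)\}\in\ell_\N(\Lambda)$, then there is $f\in\N$ such that $w-f$ is divisible by $B_{<s+1}$. The coefficients of $w-f$ are again in $\ell_\N(\Lambda)$, so (a) follows after finitely many applications of the claim.

To prove the claim, choose a harmonic function $H\ge H_0$ with $\log^+|c_k(w)|\le H(\lambda_k)$. Let $Q$ be a square of colour $s$. Denote by $x_0,x_1,\dots$ the terms of $\Lambda$ in $Q$, in their order, and put
\[
\pi_Q(z)=\prod\frac{z-\lambda}{l(Q)},
\]
where $\lambda$ runs over the terms of $\Lambda$ in $Q^*$ of colour less than $s$. The function $w/\pi_Q$ is holomorphic. If $\lambda_k$ is the term $x_j$, Cauchy's formula for divided differences shows that
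\[
c_k(w)=l(Q)^j\,(w/\pi_Q)[x_0,\dots,x_j].
\]
Let $P_Q$ be the polynomial interpolating $w/\pi_Q$ at $x_0,x_1,\dots$. By Newton's formula, \eqref{count} and Harnack's inequality, $|P_Q|\le e^{CH}$ on $Q^*$.

On the set $\{z:\rho(z,Q)<1/4\}$, the function $\pi_Q/B_{<s}$ is holomorphic and bounded by $e^{CH_0}$. Indeed, each zero $\lambda\in Q^*$ of $B_{<s}$ contributes a factor $|1-\bar\lambda z|/l(Q)\le C$, and the other zeros are handled by \eqref{count}. So $g=w/B_{<s}$ agrees on $\Lambda\cap Q$ with the function $P_Q\pi_Q/B_{<s}$, which is bounded by $e^{CH}$ on that set.

By the choice of the colouring, a disc $\{z:\rho(a,z)\le1/2\}$ meets at most one square of colour $s$. Hence \eqref{count} and the remark following \eqref{cauchy} give $Dg\le e^{CH}$ in $\D$, where $D$ refers to the zeros of $B_s$. By Theorem \ref{main} there is $g_1\in\N$ such that $g-g_1$ is divisible by $B_s$. The function $f=B_{<s}g_1$ proves the claim.

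(b) Attach to $\lambda_k$ the datum $w^{(i)}(\lambda_k)$, where $i$ is the number of earlier terms of $\Lambda$ equal to $\lambda_k$. Arbitrary data are attained by some $w\in\OO(\D)$. The coefficient $c_k(w)$ is a nonzero multiple of the datum attached to $\lambda_k$, plus a finite combination of data of smaller colour and of earlier data from the same square. Solving colour by colour, we see that $w\mapsto\{c_k(w)\}$ is a linear bijection from $\OO(\D)/B\OO(\D)$ onto the space of all sequences. By (a), it carries $\N/B\N$ onto $\ell_\N(\Lambda)$.

(c) This follows from (a) in the same way as Corollary \ref{inv} follows from Theorem \ref{main}.
\end{proof}

\section{Quotients of the Smirnov class}

Call a function $F\ge0$ on $\B$ \emph{uniformly integrable} if
\[
\lim_{t\to\infty}\ \limsup_{r\to1}\int\big(F(r\zeta)-t\big)^+\,d\sigma(\zeta)=0.
\]
Let $\PP^+$ be the cone of uniformly integrable functions in $\PP$. The Smirnov class $\N^+$ consists of the holomorphic $f$ with $\log^+|f|\in\PP^+$. In the disc, a nonnegative function has a majorant in $\PP^+$ exactly when it is bounded by the Poisson integral of an integrable function, that is, by a quasi-bounded harmonic function.

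A singular inner factor of $h$ is not seen on $X$, although it changes the ideal $h\N^+$. We therefore assume that $\big|\log|h|\big|$ is uniformly integrable. This holds for every Blaschke product, and it implies that $\N^+\cap h\OO(\B)=h\N^+$.

\begin{theorem}
\begin{enumerate}[(a)]
\item If $\big|\log|h|\big|$ is uniformly integrable, then Theorem \ref{main} and Corollaries \ref{inv} and \ref{smooth} hold with $\N^+$ and $\PP^+$ in place of $\N$ and $\PP$.
\item For every Blaschke product, Theorem \ref{disc} holds with $\N^+$ in place of $\N$, provided that only quasi-bounded functions $H$ are allowed in the definition of $\ell_\N(\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\Sigma_U$ of Lemma \ref{sigma} always belongs to $\PP^+$. Indeed, the part of $\mu_U$ carried by a large compact set contributes a bounded function, and the rest contributes a function with small means by \eqref{means}. Next, $(MF-t)^+\le M\big((F-t)^+\big)$, so \eqref{Mmeans} shows that $M$ preserves uniform integrability. Hence Lemma \ref{harnack} holds with $\PP^+$ in place of $\PP$, and all the majorants in the proof of Theorem \ref{main} can be taken in $\PP^+$.

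It remains to check that the limit function $f$ is in $\N^+$. For $t>0$, inequality \eqref{key} gives
\[
\big(\log^+|f_\eps|-2t\big)^+\le(u_3-t)^++t^{-1}|v_\eps|^2e^{-\Phi}.
\]
The left-hand side and $(u_3-t)^+$ are both plurisubharmonic. Integrate with respect to $\nu_\eps$, use \eqref{nu} and let $\eps\to0$. For every $s\in[1/2,1)$ we obtain
\[
\int\big(\log^+|f(s\zeta)|-2t\big)^+d\sigma(\zeta)\le C\lim_{r\to1}\int\big(u_3(r\zeta)-t\big)^+d\sigma(\zeta)+\frac Ct.
\]
The right-hand side tends to $0$ as $t\to\infty$, so $f\in\N^+$. The corollaries follow as before, which proves (a).

The function $H_0$ is a convergent sum of bounded positive harmonic functions, hence quasi-bounded. So the proof of Theorem \ref{disc} applies without change and gives (b).
\end{proof}

Our gluing argument divides by $h$, and so it relies on the ideal of $X$ being principal. We do not know whether a similar local description of the trace holds on subvarieties of higher codimension.

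\end{document}
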